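\documentclass{article}
\usepackage{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thm*}{Theorem}

\newcommand{\tS}{\tilde{S}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bG}{\overline{\mathcal{G}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}

\title{The perfect isometry theorem for the double covers of the symmetric and alternating groups extends to all primes and all defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

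\maketitle

\begin{abstract}
M. Livesey proved that, for $p$ odd, a $p$-block of a double cover of a symmetric or alternating group with abelian defect group $D$ is perfectly isometric to its Brauer correspondent in the normaliser of $D$. We prove a theorem that needs neither hypothesis. When $D$ is not abelian the normaliser is replaced by the stabiliser of the set of points moved by $D$. The main step is to show that $2$-blocks of double covers with the same weight are splendidly Rickard equivalent. We also prove a converse: the normaliser itself can be used precisely when $D$ is abelian or quaternion of order $8$, and for $p=2$ no subgroup strictly between the two can be used.
\end{abstract}

\section{Introduction}

Brou\'e conjectured that a block with abelian defect group is derived equivalent, and so perfectly isometric, to its Brauer correspondent~\cite{broue}. For the spin blocks of the double covers $\tS_n$ and $\tA_n$ at an odd prime, the perfect isometry was found by M. Livesey~\cite{livesey}, building on work of O. Brunat and J.-B. Gramain~\cite{brugra}. The derived equivalence, over an algebraically closed field, was obtained later by combining~\cite{kl1} with~\cite{bk} or~\cite{elv}. For RoCK blocks it has been made splendid and defined over smaller rings~\cite{kl2,duhuang}.

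These theorems on Brauer correspondents assume that $p$ is odd and that the defect group is abelian. For non-abelian defect groups and odd $p$ there are bijections between characters of height zero, most recently those of~\cite{brunath}, and there are equivalences between blocks of the same weight~\cite{brugra,bk,elv}. The constructions of these equivalences exclude $p=2$. At this prime spin and non-spin characters lie in the same block, and every block of weight at least two has a non-abelian defect group. Numerical invariants of such blocks were determined by C. Bessenrodt and J. B. Olsson~\cite{besols}, and operators that pass between their characters were studied by M. Fayers and E. McDowell~\cite{faymcd}.

In this paper $p$ is any prime. Let $B$ be a $p$-block of weight $w$ of $G=\tS_n$ or $\tA_n$. A Sylow $p$-subgroup $D$ of $G\cap\tS_{pw}$ is a defect group of $B$, and it is abelian if and only if $w<p$. We set
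\begin{align*}
L:=G\cap\tS_{pw}\tS_{n-pw},\qquad
H_B:=\begin{cases}N_G(D)&\text{if $D$ is abelian,}\\ L&\text{otherwise,}\end{cases}
\end{align*}
so that $L$ is the stabiliser in $G$ of $\{1,\dots,pw\}$. We always have $N_G(D)\leq H_B$.

\begin{thm}\label{thm:main}
Let $p$ be any prime and $B$ any $p$-block of $\tS_n$ or $\tA_n$. Then $B$ is Brou\'e perfectly isometric to its Brauer correspondent in $H_B$. If $p=2$ then the two blocks are splendidly Rickard equivalent.
\end{thm}

The theorem of~\cite{livesey} is the case where $p$ is odd and $D$ is abelian. Our second theorem shows that the change of subgroup is necessary.

\begin{thm}\label{thm:sharp}
Let $p$ be any prime and $B$ any $p$-block of $G=\tS_n$ or $\tA_n$.
\begin{enumerate}
\item $B$ is Brou\'e perfectly isometric to its Brauer correspondent in $N_G(D)$ if and only if $D$ is abelian or quaternion of order $8$.
\item Suppose that $p=2$ or that $B$ is not a spin block. If $N_G(D)\leq H<H_B$ then $B$ is not Brou\'e perfectly isometric to its Brauer correspondent in $H$.
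\end{enumerate}
\end{thm}

We do not know whether (2) holds for spin blocks at odd primes. For these we only treat $H=N_G(D)$.

For odd $p$, Theorem~\ref{thm:main} is a short deduction from known results. The new content lies in Theorem~\ref{thm:sharp} and in the case $p=2$, which rests on the following theorem.

\begin{thm}\label{thm:two}
Let $\cO$ be the ring of Witt vectors of $\overline{\mathbb{F}}_2$. Blocks of $\cO\tS_n$ and $\cO\tS_{n'}$ of the same weight are splendidly Rickard equivalent. So are blocks of $\cO\tA_n$ and $\cO\tA_{n'}$ of the same positive weight.
\end{thm}

We prove this by lifting the complexes that J. Chuang and R. Rouquier~\cite{churou} constructed for the symmetric groups. The lifting is modelled on arguments of J. Rickard~\cite{rickard} and Rouquier~\cite{rouquier01}, but here not every bimodule homomorphism lifts. For example, when $n\geq4$ the sum of the transpositions in $\overline{\mathbb{F}}_2S_n$ does not lift to the centre of $\cO\tS_n$. We therefore run the Chuang--Rouquier construction inside the category of those homomorphisms whose even and odd parts do lift, and then show that the resulting complex can be graded.

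The paper is arranged as follows. \S\ref{sec:prelim} collects what we need on perfect isometries and $\mathfrak{sl}_2$-categorifications. In \S\ref{sec:double} we recall the blocks of the double covers, and in \S\ref{sec:sub} we study the subgroups between $N_G(D)$ and $L$. Liftable homomorphisms are introduced in \S\ref{sec:lift} and used in \S\ref{sec:rickard} to prove Theorem~\ref{thm:two}. Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in \S\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k:=\overline{\mathbb{F}}_p$ and $(K,\cR,k)$ is a $p$-modular system large enough for all the groups that occur. We write $l(B)$ for the number of irreducible Brauer characters of a block $B$.

\subsection{Perfect isometries and Rickard equivalences}

\begin{defi}
Let $B$ and $B'$ be blocks of $\cR G$ and $\cR G'$. A bijective isometry $I:\mathbb{Z}\Irr(B)\to\mathbb{Z}\Irr(B')$ is a Brou\'e perfect isometry if
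\begin{align*}
\hat{I}(g,g'):=\sum_{\chi\in\Irr(B)}\chi(g^{-1})I(\chi)(g')
\end{align*}
always lies in $|C_G(g)|\cR\cap|C_{G'}(g')|\cR$, and is zero when exactly one of $g,g'$ is $p$-regular.
\end{defi}

A splendid Rickard equivalence between $B'$ and $B$ is given by bounded complexes $X$ and $Y$ of $p$-permutation bimodules, projective on each side, with homotopy equivalences $X\otimes_BY\simeq B'$ and $Y\otimes_{B'}X\simeq B$.

\begin{lem}[\cite{broue}]\label{lem:broue}
Inverses and composites of Brou\'e perfect isometries are Brou\'e perfect isometries. They preserve heights and the number $l(B)$, and they send $\cR$-valued class functions to $\cR$-valued class functions. Every Morita or Rickard equivalence between blocks over $\cR$ induces one.
\end{lem}

The next lemma provides the obstruction in Theorem~\ref{thm:sharp}(2). The averaging argument in its proof is the one familiar from the class sum correspondence for integral group rings.

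\begin{lem}\label{lem:cyclic}
If the principal $p$-blocks of $G$ and $G'$ are Brou\'e perfectly isometric then $G$ and $G'$ have the same number of conjugacy classes of cyclic $p$-subgroups.
\end{lem}

\begin{proof}
Let $I$ be the isometry from the principal block $B'$ of $G'$ to that of $G$, and put $\psi:=I^{-1}(1_G)$. As $I$ preserves heights, $p\nmid\psi(1)$, and so $\psi$ vanishes on no $p$-element.

For a class $c$ of cyclic $p$-subgroups of $G'$, let $\delta_c$ be the characteristic function of $\{g\mid\langle g_p\rangle\in c\}$. By Brauer's characterisation of characters $|G'|_p\delta_c$ is a generalised character. Brauer's second main theorem then gives $0\neq\delta_c\psi\in\mathbb{Z}[1/p]\Irr(B')$. Put $f_c:=I(\delta_c\psi)$. Then $\sum_cf_c=1_G$ and
\begin{align*}
\langle f_c,f_c\rangle=\langle\delta_c\psi,\psi\rangle=\langle f_c,1_G\rangle.
\end{align*}
It follows that
\begin{align}\label{eq:sum}
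\sum_{g\in G}\big(|f_c(g)|^2+|1-f_c(g)|^2-1\big)=0.
\end{align}

As $g$ runs over the generators of a cyclic subgroup, $f_c(g)$ runs evenly over a set of Galois conjugates. These are integral away from $p$, and they all lie in $\cR$ by Lemma~\ref{lem:broue}. Hence they are algebraic integers. For a non-zero algebraic integer $\theta$, the mean of $|\theta|^2$ over the conjugates is at least $1$, by the inequality of the arithmetic and geometric means. So the generators of $\langle g\rangle$ contribute zero to (\ref{eq:sum}) if $f_c(g)\in\{0,1\}$, and a positive amount otherwise. Thus $f_c$ takes only the values $0$ and $1$.

For a prime $\ell\neq p$ we have $f_c(g)\equiv f_c(g_{\ell'})$ modulo $\ell$, so these two values are equal. Therefore $f_c(g)$ depends only on the conjugacy class of $\langle g_p\rangle$. The $f_c$ are non-zero and have disjoint supports, so $G$ has at least as many classes of cyclic $p$-subgroups as $G'$. The result follows by symmetry.
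\end{proof}

\subsection{$\mathfrak{sl}_2$-categorifications}

Let $\cA=\bigoplus_{\lambda\in\mathbb{Z}}\cA_\lambda$ be the category of finite-dimensional modules for a finite-dimensional $k$-algebra. An $\mathfrak{sl}_2$-categorification on $\cA$ consists of exact functors $E:\cA_\lambda\to\cA_{\lambda+2}$ and $F:\cA_\lambda\to\cA_{\lambda-2}$, an adjunction $(E,F)$ with unit $\eta$ and counit $\varepsilon$, and endomorphisms $x$ of $E$ and $\tau$ of $E^2$. They are required to satisfy the following conditions.
\begin{enumerate}
\item $F$ is also left adjoint to $E$.
\item $[E][F]-[F][E]$ acts on the Grothendieck group of $\cA_\lambda$ as $\lambda$.
\item $x$ and $\tau$ satisfy the relations of the degenerate affine Hecke algebras, and $x-i$ is nilpotent for some $i\in k$.
\end{enumerate}
The divided powers $E^{(r)}$ and $F^{(r)}$ are direct summands of $E^r$ and $F^r$, cut out by the action of the affine Hecke algebra.

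\begin{thm}[{\cite[Theorems 5.27 and 6.4]{churou}}]\label{thm:CR}\leavevmode
\begin{enumerate}
\item On $\cA_\lambda$ there is an isomorphism $EF\to FE\oplus\operatorname{Id}^{\oplus\lambda}$ if $\lambda\geq0$, and an isomorphism $EF\oplus\operatorname{Id}^{\oplus(-\lambda)}\to FE$ if $\lambda\leq0$. Its components are composites of $x$, $\tau$, $\eta$ and $\varepsilon$.
\item For $\lambda\geq0$, the complex $\Theta$ with $E^{(\lambda+r)}F^{(r)}$ in degree $-r$ and differential induced by $\varepsilon$ gives an equivalence $D^b(\cA_{-\lambda})\to D^b(\cA_\lambda)$.
\end{enumerate}
\end{thm}

\section{Double covers of symmetric and alternating groups}\label{sec:double}

We fix one of the two families of Schur double covers $\tS_n$. The group $\tS_n$ is generated by a central involution $z$ and lifts $t_j$ of the transpositions $(j,j+1)$, and $\tS_0=\tS_1=\langle z\rangle$. The preimage of $U\leq S_n$ is written $\tilde{U}$, and $|g|\in\{0,1\}$ is the parity of $g\in\tS_n$. Elements with disjoint supports satisfy
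\begin{align}\label{eq:commute}
gh=z^{|g||h|}hg.
\end{align}

For odd $p$, a block on which $z$ acts trivially is a block of $S_n$ or $A_n$ and is labelled by a $p$-core $\gamma$. The remaining blocks are the spin blocks. They are labelled by $p$-bar cores $\gamma$, and we put $\sigma(\gamma):=1$ or $-1$ according as $\gamma$ has an even or odd number of even parts. For $p=2$, the blocks of $\tS_n$ and $\tA_n$ are in bijection with those of $S_n$ and $A_n$. They are labelled by the $2$-cores $(j,j-1,\dots,1)$, all of which are self-conjugate. In every case the weight $w$ is defined by $n=|\gamma|+pw$.

Let $B$, $G$ and $D$ be as in the introduction, and put $m:=n-pw$. We regard $\tS_m$ as acting on the last $m$ points. Let $e_\gamma$ be the sum of the block idempotents of $G\cap\tS_m$ labelled by $\gamma$, taking spin blocks if and only if $B$ is a spin block. If $D\not\leq\langle z\rangle$ then $N_G(D)\leq L$, and the idempotent $e_B$ of $B$ satisfies
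\begin{align}\label{eq:brauer}
\Br_D(e_B)=\text{the reduction of $e_\gamma$ modulo the maximal ideal of $\cR$}.
\end{align}
For these facts see~\cite{jamker,olsson,cabanes} and~\cite[\S4]{livesey}.

\begin{defi}\label{def:model}
Suppose $w>0$. We define $G^0\in\{\tS_{pw},\tA_{pw}\}$ as follows.
\begin{enumerate}
\item If $B$ is not a spin block and $\gamma$ is self-conjugate, or if $B$ is a spin block and $\sigma(\gamma)=1$, then $G^0:=G\cap\tS_{pw}$. This includes all blocks for $p=2$.
\item If $B$ is not a spin block and $\gamma$ is not self-conjugate then $G^0:=\tS_{pw}$.
\item If $B$ is a spin block and $\sigma(\gamma)=-1$ then $G^0:=\tA_{pw}$ for $G=\tS_n$, and $G^0:=\tS_{pw}$ for $G=\tA_n$.
\end{enumerate}
Let $B^0$ be the spin block of $G^0$ with empty core if $B$ is a spin block, and the principal block of $G^0$ otherwise.
\end{defi}

\begin{thm}\label{thm:odd}
Let $p$ be odd.
\begin{enumerate}
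\item If $w<p$ then $B$ is Brou\'e perfectly isometric to its Brauer correspondent in $N_G(D)$.
\item If $w>0$ then $B$ is Brou\'e perfectly isometric to $B^0$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1) see~\cite{livesey} for spin blocks, and~\cite{rouquier94,fonhar} for the others. For (2) see~\cite{enguehard} for $S_n$, \cite[\S3]{brugra} for $A_n$ and~\cite[Theorem 4.21]{brugra} for spin blocks. A block of $A_n$ whose core is not self-conjugate is isomorphic to a block of $S_n$ covering it.
\end{proof}

\section{Subgroups containing the normaliser of a defect group}\label{sec:sub}

In this section $D\not\leq\langle z\rangle$ and $N_G(D)\leq H\leq L$. Let $B_H$ be the Brauer correspondent of $B$ in $H$. Let $U\leq S_{pw}$ be the group induced by $H$ on $\{1,\dots,pw\}$, and set $H^0:=G^0\cap\tilde{U}$. Note that $H^0$ contains $N_{G^0}(D)$.

\begin{lem}\label{lem:morita}
The block $B_H$ is Morita equivalent to the Brauer correspondent of $B^0$ in $H^0$. The equivalence is splendid if $p=2$. Moreover, $H=L$ if and only if $H^0=G^0$.
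\end{lem}

\begin{proof}
The argument follows the end of~\cite{livesey}. If $m\leq1$ then $H=H^0$ and there is nothing to prove, so let $m\geq2$. Since $H$ contains $N_G(D)$, we have $H=G\cap\tilde{U}\tS_m$, and $U$ contains an odd permutation by the Frattini argument. This gives the last assertion.

Let $f$ be the idempotent of the Brauer correspondent of $B^0$ in $H^0$. It is the principal block idempotent if $B$ is not a spin block. Otherwise it belongs to the unique spin block of maximal defect, because $D$ contains its centraliser in $S_{pw}$. In both cases $f$ is supported on even elements and is a block idempotent of both $\tilde{U}$ and $\tilde{U}\cap\tA_{pw}$. We show that $\cR Hfe_\gamma$ is Morita equivalent to $\cR H^0f$. It is then a block, and it equals $B_H$ by (\ref{eq:brauer}). We take the three cases of Definition~\ref{def:model} in turn.

(1) Here $e_\gamma=e^++e^-$, where $e^\pm$ are block idempotents of $\tA_m$ interchanged by the odd elements of $\tS_m$. By (\ref{eq:commute}) the stabiliser of $e^+$ in $H$ is the central product $H^0\tA_m$, which has index two. The algebra $\cR\tA_me^+$ is a matrix algebra over $\cR$ if $p$ is odd, and over $\cR\langle z\rangle$ if $p=2$. Let $e$ be a primitive idempotent in it. Then $fe$ generates $\cR Hfe_\gamma$ as an ideal, and $fe\cR Hfe\cong\cR H^0f$. The bimodule $\cR Hfe$ that gives the equivalence is a direct summand of $\cR H$, so the equivalence is splendid.

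(2) For $G=\tS_n$ the algebra is the tensor product of $\cR\tilde{U}f$ and a block of $S_m$ of defect zero. For $G=\tA_n$, multiplication by the idempotent of that block of $S_m$ is an isomorphism onto the same tensor product.

(3) Here $\cR\tS_me_\gamma$ is the tensor product of a matrix algebra in even degree and $\cR[c]$, where $c$ is odd and $c^2=1$. Put $T:=\cR\tilde{U}f$. Up to the matrix factor, our algebra is the graded tensor product $T\otimes\cR[c]$ if $G=\tS_n$, and is its even part if $G=\tA_n$. The idempotents $(1\pm c)/2$ are interchanged by an odd unit of $T$, so the first algebra is Morita equivalent to the even part of $T$. The second is isomorphic to $T$ via $t\mapsto t\otimes(\sqrt{-1}\,c)^{|t|}$.
\end{proof}

\begin{lem}\label{lem:fusion}
Let $w\geq p$, let $W=S_{pw}$ or $A_{pw}$, and let $P$ be a Sylow $p$-subgroup of $W$. Suppose that $N_W(P)\leq V\leq W$, and that $W$-conjugate cyclic $p$-subgroups of $V$ are $V$-conjugate. Then $V=W$.
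\end{lem}

\begin{proof}
We use Jordan's theorems on primitive groups, for which see~\cite[\S3.3]{dixmor}.

Suppose first that $p$ is odd or $W=S_{pw}$. Then $P$ contains disjoint $p$-cycles $c_1,\dots,c_w$. Each element considered below is $W$-conjugate to all elements of the same cycle type. In particular the groups $\langle c_j\rangle$ are $V$-conjugate, so $V$ is transitive.

Suppose that $V$ has blocks of imprimitivity of size $a$, where $1<a<pw$. Each $c_j$ stabilises every block, so the blocks are unions of supports of the $c_j$. If $a>p$ then some product $c_ic_j$ is supported in one block and another is not, which contradicts the hypothesis. If $a=p$ then $P$ contains an element of the same cycle type as $c_1\cdots c_p$ that permutes $p$ of the blocks cyclically, again a contradiction. So $V$ is primitive and contains a $p$-cycle. Hence $A_{pw}\leq V$, and $V=W$ by the Frattini argument.

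Now let $p=2$ and $W=A_{2w}$. If $w=2$ then $P$ is normal in $W$, so let $w\geq3$. We may assume that $P$ contains the Klein four group $V_4$ acting regularly on $\{1,2,3,4\}$, and all products $c_ic_j$, where $c_j:=(2j-1,2j)$. All double transpositions in $V$ are $V$-conjugate.

Suppose that $V$ has several orbits, or several blocks of imprimitivity of size at least three. Every double transposition stabilises each of these parts. So the support of $V_4$ lies in one part, while the support of some $c_1c_j$ meets two. This is impossible. If $V$ has blocks of size two then $\{1,2,3,4\}$ is a union of two blocks. One involution in $V_4$ then stabilises every block and the others do not, which is also impossible.

Thus $V$ is primitive and contains a double transposition, and so $V=W$ if $2w>8$. No proper primitive subgroup of $A_6$ contains $P$. The only one in $A_8$ is $AGL_3(2)$, which has fixed-point-free involutions both inside and outside its normal subgroup of translations. So $V=W$ in these cases too.
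\end{proof}

\section{Liftable homomorphisms}\label{sec:lift}

In this section and the next, $p=2$ and $\cO\subseteq\cR$ is the ring of Witt vectors of $k$. Set $\Lambda_n:=\cO\tS_n$, graded by parity. The ring $\cO\langle z\rangle$ is local with maximal ideal $\fm:=(2,z-1)$. We have $\fm^2=2\fm$ and $\Lambda_n/\fm\Lambda_n=kS_n$. For a bimodule $M$ we write $\overline{M}:=M/\fm M$. Block idempotents are supported on elements of odd order, so the blocks of $\Lambda_n$ are graded.

For a graded bimodule $M$, let $\Pi M$ be $M$ with the opposite grading and with left action $g\cdot v:=z^{|g|}gv$. Then $\Pi^2M=M$, and $\overline{\Pi M}$ is just $\overline{M}$ with the opposite grading. We have $\Pi M\otimes N=\Pi(M\otimes N)$. There is also an even isomorphism
\begin{align}\label{eq:pi}
M\otimes\Pi N\to\Pi(M\otimes N),\qquad v\otimes v'\mapsto z^{|v|}v\otimes v',
\end{align}
which reduces to the identity modulo $\fm$.

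Consider the bimodules $\Lambda_n$, together with $\Lambda_{n+1}$ viewed as a $(\Lambda_{n+1},\Lambda_n)$-bimodule or as a $(\Lambda_n,\Lambda_{n+1})$-bimodule. Let $\cG$ be the category of graded bimodules obtained from these by taking tensor products, finite direct sums, graded direct summands and applying $\Pi$. Its morphisms are all the even bimodule homomorphisms. There is one such category for each pair of algebras, which we suppress from the notation. The objects of $\cG$ are $2$-permutation bimodules that are projective on each side. In particular they are free over $\cO\langle z\rangle$, so a morphism is invertible whenever its reduction modulo $\fm$ is.

\begin{defi}
Let $M,N\in\cG$, and let $f:\overline{M}\to\overline{N}$ be a bimodule homomorphism with even part $f_0$ and odd part $f_1$. We call $f$ liftable if $f_0$ is the reduction of a morphism $M\to N$ and $f_1$ is the reduction of a morphism $\Pi M\to N$.
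\end{defi}

Linear combinations and composites of liftable maps are liftable. So are tensor products, by (\ref{eq:pi}). This gives two further categories, both closed under tensor products.
\begin{enumerate}
\item $\bG$ has the objects of $\cG$, and its morphisms are the even liftable maps.
\item $\cL$ is the idempotent completion of the category with the objects of $\cG$ and all liftable maps.
\end{enumerate}
Reduction $\cG\to\bG$ is full, and its kernel lies in the radical. Since idempotents lift, $\bG$ is idempotent complete. The categories $\cG$, $\bG$ and $\cL$, and their categories of bounded complexes, have the Krull--Schmidt property.

For $M\in\cG$ and a bimodule homomorphism $f:\overline{M}\to\overline{N}$ we put
\begin{align*}
\hat{M}:=M\oplus\Pi M,\qquad\hat{f}:=\begin{pmatrix}f_0&f_1\\f_1&f_0\end{pmatrix}.
\end{align*}
The map $\hat{f}$ is even, it depends functorially on $f$, and it is liftable if and only if $f$ is. We obtain a functor $\cL\to\bG$, also denoted by a hat.

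\begin{lem}\label{lem:inverse}
If $f:\overline{M}\to\overline{N}$ is liftable and bijective then $f^{-1}$ is liftable.
\end{lem}

\begin{proof}
The map $\hat{f}$ has inverse $\widehat{f^{-1}}$. So any lift of $\hat{f}$ is invertible in $\cG$, and the inverse of such a lift reduces to $\widehat{f^{-1}}$.
\end{proof}

The next lemma uses the characteristic in the same way as Green's indecomposability theorem.

\begin{lem}\label{lem:grade}
Let $X$ be a bounded complex over $\cL$ with $\Hom_{K^b(\cL)}(X,X[1])=0$. Then $X$ is isomorphic over $\cL$ to a complex over $\bG$.
\end{lem}

\begin{proof}
For $M\in\cG$, the diagonal map and the sum map are liftable. As $k$ has characteristic two, they form a split exact sequence
\begin{align*}
0\to\overline{M}\to\overline{M}\oplus\overline{\Pi M}\to\overline{M}\to0,
\end{align*}
and they intertwine each $f$ with $\hat{f}$. Passing to summands gives a sequence of complexes $0\to X\to\hat{X}\to X\to0$ over $\cL$ that is split in each degree. Its class lies in $\Hom_{K^b(\cL)}(X,X[1])$. So it splits, and $X$ is a direct summand over $\cL$ of the complex $\hat{X}$ over $\bG$.

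By the Krull--Schmidt property, it remains to show that an indecomposable complex $Z$ over $\bG$ stays indecomposable over $\cL$. Its algebra of chain endomorphisms over $\cL$ is graded, say $A=A_0\oplus A_1$, and $A_0$ is local with residue field $k$. If $A_1$ contains no unit then $J(A_0)\oplus A_1$ is a nilpotent ideal of codimension one. Otherwise $J(A_0)A$ is a nilpotent ideal with quotient $k[t]/(t^2-1)$, which is local in characteristic two. In both cases $A$ is local.
\end{proof}

Fix $i\in\mathbb{F}_2$. The functors $E$ of $i$-induction and $F$ of $i$-restriction for the algebras $kS_n$ are given by summands of the bimodules $kS_{n+1}$, cut out by block idempotents on the two sides. We use the same letters for these bimodules. They come from objects of $\cG$, since blocks lift uniquely to $\Lambda_n$. By~\cite[\S7.1]{churou}, $E$ and $F$ define an $\mathfrak{sl}_2$-categorification on each $i$-string of blocks. Such a string is finite, and its weight categories are single blocks. The endomorphism $x$ is right multiplication by the Jucys--Murphy element $\sum_{j\leq n}(j,n+1)$, and $\tau$ is right multiplication by $(n+1,n+2)$.

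\begin{lem}\label{lem:generators}
The maps $x$ and $\tau$ are liftable. So are the units and counits of the two adjunctions between $E$ and $F$.
\end{lem}

\begin{proof}
The standard adjunctions between induction and restriction for $\tS_n\leq\tS_{n+1}$ have even units and counits, and these reduce to the ones for $S_n\leq S_{n+1}$. Block idempotents lift, so this deals with the adjunctions.

Let $n'>n$, and let $y\in\Lambda_{n'}$ be an odd element with $gy=z^{|g|}yg$ for all $g\in\tS_n$. Then $v\mapsto z^{|v|}vy$ is an even homomorphism $\Pi\Lambda_{n'}\to\Lambda_{n'}$ of $(\Lambda_{n'},\Lambda_n)$-bimodules, where $|v|$ is the parity in $\Lambda_{n'}$. It reduces to right multiplication by the image of $y$. For $\tau$ we take $y:=t_{n+1}$. For $x$, which is zero if $n=0$, we take
\begin{align*}
y:=\sum_{g\in\tS_n/\tS_{n-1}}z^{|g|}gt_ng^{-1}.
\end{align*}
By (\ref{eq:commute}) each summand depends only on the coset of $g$. Hence $gyg^{-1}=z^{|g|}y$ for all $g\in\tS_n$, as required.
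\end{proof}

\section{Rickard complexes for the double covers}\label{sec:rickard}

Let $B$ and $B'$ be the blocks of weight $w$ of the algebras $\Lambda_n$ and $\Lambda_{n+j+1}$ with cores $(j,\dots,1)$ and $(j+1,\dots,1)$. Take $i\equiv j\pmod2$. Then $\overline{B}$ and $\overline{B'}$ lie on the same $i$-string, with $\mathfrak{sl}_2$-weights $-\lambda$ and $\lambda$, where $\lambda:=j+1$.

We call a bounded complex $X$ of $(B',B)$-bimodules over $\cG$, $\bG$ or $\cL$ \emph{invertible} if there is a bounded complex $Y$ over the same category with $X\otimes Y\simeq B'$ and $Y\otimes X\simeq B$. The homotopy equivalences are also required to lie in that category. We produce an invertible complex over $\cL$, then over $\bG$, and finally over $\cG$.

\begin{lem}\label{lem:step1}
There is an invertible complex over $\cL$.
\end{lem}

\begin{proof}
Let $C$ be $B$ or $B'$. Let $\cP^C$ be the full subcategory of $\cL$ consisting of the summands of finite direct sums of objects $\mathbf{u}\otimes C$, where $\mathbf{u}$ is a word in $E$ and $F$. It decomposes as $\bigoplus_\mu\cP^C_\mu$ according to the $\mathfrak{sl}_2$-weight of the block acting on the left.

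Apply Theorem~\ref{thm:CR}(1) to the symmetric groups. The resulting isomorphisms of bimodules are liftable by Lemma~\ref{lem:generators}, and so are their inverses by Lemma~\ref{lem:inverse}. Thus they are isomorphisms in $\cL$. In particular, on each block, $FE$ is a summand in $\cL$ of the direct sum of $EF$ and some copies of the identity. So every object of $\cP^C$ is a summand of a direct sum of objects $E^aF^b\otimes C$. Only finitely many of these are non-zero. Hence $\cP^C$ is equivalent to the category of finitely generated projective modules for a finite-dimensional algebra. Let $\cA^C$ be its category of finite-dimensional modules.

Tensoring on the left with $E$ and $F$ preserves $\cP^C$, and these functors extend to right exact functors on $\cA^C$. Natural transformations extend too, along with the relations between them. By Lemma~\ref{lem:generators} we obtain $x$, $\tau$ and both adjunctions on $\cA^C$, so $E$ and $F$ are exact. The isomorphisms of the last paragraph give the required relation on the Grothendieck group. Therefore $\cA^C$ is an $\mathfrak{sl}_2$-categorification.

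The idempotents that define the divided powers, and the differential of $\Theta$, are formed from $x$, $\tau$, $\eta$ and $\varepsilon$. So there is a bounded complex $X$ over $\cL$, namely $\Theta(B)$, such that $\Theta$ acts on $\cP^C_{-\lambda}$ as $X\otimes-$ for both choices of $C$. An equivalence of bounded derived categories of finite-dimensional algebras preserves perfect complexes. By Theorem~\ref{thm:CR}(2) we therefore have equivalences
\begin{align*}
X\otimes-:K^b(\cP^C_{-\lambda})\to K^b(\cP^C_\lambda).
\end{align*}
Taking $C=B'$ we find $Y$ with $X\otimes Y\simeq B'$. Then $X\otimes(Y\otimes X)\simeq X\otimes B$, and taking $C=B$ gives $Y\otimes X\simeq B$.
\end{proof}

\begin{lem}\label{lem:step2}
There is an invertible complex over $\bG$.
\end{lem}

\begin{proof}
Take $X$ and $Y$ from Lemma~\ref{lem:step1}. Then
\begin{align*}
\Hom_{K^b(\cL)}(X,X[1])\cong\Hom_{K^b(\cL)}(B,B[1])=0,
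\end{align*}
and similarly for $Y$. By Lemma~\ref{lem:grade} we may assume that $X$ and $Y$ are complexes over $\bG$.

Let $f:B'\to X\otimes Y$ be a homotopy equivalence over $\cL$, with homotopy inverse $g$. Their even and odd parts are chain maps. Since $B'$ is concentrated in one degree, we have $gf=1$ and so $g_0f_0+g_1f_1=1$. The endomorphism algebra of $B'$ is local, so $g_ef_e$ is invertible for some $e\in\{0,1\}$. As $X\otimes Y$ is indecomposable in $K^b(\cL)$, the map $f_e$ is a homotopy equivalence over $\cL$.

Regard $f_e$ as an even map from $\Pi^eB'$. The even parts of a homotopy inverse and of the homotopies show that it is a homotopy equivalence over $\bG$. By (\ref{eq:pi}), $\Pi^eY$ is then a right inverse of $X$ over $\bG$. In the same way $X$ has a left inverse, and so it is invertible.
\end{proof}

\begin{lem}\label{lem:step3}
There is an invertible complex over $\cG$.
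\end{lem}

\begin{proof}
For $M,N\in\cG$ and $r\geq1$, let $I_r(M,N)$ be the set of morphisms with image in $\fm^rN$, and put $\gr_r:=I_r/I_{r+1}$. Composing or tensoring an element of $I_r$ with any morphism gives an element of $I_r$, and doing so with an element of $I_s$ gives an element of $I_{r+s}$. As $I_1$ is the kernel of $\cG\to\bG$, we see that $\gr_r$ is an additive bifunctor on $\bG$, and that its elements can be tensored with morphisms of $\bG$. For bounded complexes $Z,Z'$ over $\bG$ we thus have a complex $\gr_r^\bullet(Z,Z')$, formed like the usual Hom complex. Up to homotopy it depends only on the homotopy types of $Z$ and $Z'$.

Let $X$ and $Y$ be inverse complexes over $\bG$, as in Lemma~\ref{lem:step2}. We claim that
\begin{align}\label{eq:tensor}
1_X\otimes-:\gr_r^\bullet(Z,Z')\to\gr_r^\bullet(X\otimes Z,X\otimes Z')
\end{align}
is a quasi-isomorphism whenever $B$ acts on the left of $Z$ and $Z'$. Choose homotopy equivalences $a:Y\otimes X\to B$ and $b:B\to Y\otimes X$ with $ab=1$. Then
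\begin{align*}
(a\otimes1)(1_{Y\otimes X}\otimes\varphi)(b\otimes1)=\varphi
\end{align*}
for all $\varphi\in\gr_r^\bullet(Z,Z')$. So tensoring with $Y\otimes X$ is a quasi-isomorphism. The same holds for $X\otimes Y$, and the claim follows. Taking $Z=Z'=B$ in (\ref{eq:tensor}) gives
\begin{align}\label{eq:vanish}
H^2(\gr_r^\bullet(X,X))=0.
\end{align}

The terms of $X$ are objects of $\cG$. Lift its differential to a morphism $d$ of $\cG$, so that $d^2\in I_1$. Suppose that $d^2\in I_r$. Since $d^2$ commutes with $d$, it defines a $2$-cocycle in $\gr_r^\bullet(X,X)$. By (\ref{eq:vanish}) there is $h\in I_r$ of degree one with $d^2\equiv dh+hd$ modulo $I_{r+1}$. Then $(d-h)^2\in I_{r+1}$. As $\fm^r=2^{r-1}\fm$, these successive corrections converge. We obtain a complex $\tilde{X}$ over $\cG$ that reduces to $X$. Similarly $Y$ lifts to a complex $\tilde{Y}$.

Write $\tilde{X}\otimes\tilde{Y}$ as the direct sum of a contractible complex and a complex $Z$ whose differential lies in the radical of $\cG$. Reduction is full, so the differential of $\overline{Z}$ lies in the radical of $\bG$. Homotopy equivalent complexes with this property are isomorphic, and hence $\overline{Z}\cong\overline{B'}$ over $\bG$. So $Z$ is concentrated in degree zero, and a lift of this isomorphism shows that $Z\cong B'$. Thus $\tilde{X}\otimes\tilde{Y}\simeq B'$. In the same way $\tilde{Y}\otimes\tilde{X}\simeq B$.
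\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The objects of $\cG$ are $2$-permutation bimodules that are projective on each side. So Lemma~\ref{lem:step3} gives a splendid Rickard equivalence between blocks of the same weight with consecutive $2$-cores. Composing these proves the first assertion.

If $w>0$ then all the groups $\tS_n$ involved contain odd elements, and the even part of a block of $\Lambda_n$ of weight $w$ is the corresponding block of $\cO\tA_n$. For such $n$, taking even parts commutes with tensor products over $\Lambda_n$:
\begin{align*}
(M\otimes_{\Lambda_n}N)_0\cong M_0\otimes_{\cO\tA_n}N_0.
\end{align*}
Our differentials and homotopies are even. So the even parts of $\tilde{X}$ and $\tilde{Y}$ give a splendid Rickard equivalence between the blocks of the double covers of the alternating groups.
\end{proof}

\section{The Brou\'e perfect isometry}\label{sec:main}

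We return to an arbitrary prime $p$ and the notation of \S\ref{sec:double}. By Theorems~\ref{thm:two} and~\ref{thm:odd}(2), every block $B$ of positive weight is Brou\'e perfectly isometric to $B^0$. We can now prove Theorem~\ref{thm:main}, which we recall.

\begin{thm*}
Let $p$ be any prime and $B$ any $p$-block of $\tS_n$ or $\tA_n$. Then $B$ is Brou\'e perfectly isometric to its Brauer correspondent in $H_B$. If $p=2$ then the two blocks are splendidly Rickard equivalent.
\end{thm*}

\begin{proof}
If $D\leq\langle z\rangle$ then $H_B=G$ and there is nothing to prove. If $p$ is odd and $w<p$ then Theorem~\ref{thm:odd}(1) applies. In all other cases $H_B=L$. This includes $p=2$, $w=1$ and $G=\tS_n$, where $N_G(D)=L$.

By Lemma~\ref{lem:morita}, $B_L$ is Morita equivalent to $B^0$, and splendidly so if $p=2$. For odd $p$ we compose this equivalence with the isometry of Theorem~\ref{thm:odd}(2). For $p=2$ we compose it with the splendid Rickard equivalence between $B$ and $B^0$ from Theorem~\ref{thm:two}. The result follows from Lemma~\ref{lem:broue}.
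\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We begin with (2), where we may assume $w\geq p$ and so $H_B=L$. Suppose that $N_G(D)\leq H\leq L$ and that $B$ is Brou\'e perfectly isometric to $B_H$. Here $B^0$ is the principal block of $G^0$, and its Brauer correspondent in $H^0$ is principal by Brauer's third main theorem. By Lemma~\ref{lem:morita} these two principal blocks are Brou\'e perfectly isometric.

By Lemma~\ref{lem:cyclic}, $G^0$ and $H^0$ have the same number of classes of cyclic $p$-subgroups. As $H^0$ contains a Sylow $p$-subgroup of $G^0$, it follows that $G^0$-conjugate cyclic $p$-subgroups of $H^0$ are $H^0$-conjugate. This property passes to the quotients by $\langle z\rangle$, because $p$-elements lift to $p$-elements. Lemma~\ref{lem:fusion} now gives $H^0=G^0$. Hence $H=L$, and (2) is proved.

We turn to (1). The group $D$ is quaternion of order $8$ exactly when $p=w=2$ and $G=\tA_n$, and then $N_G(D)=L$. So if $D$ is abelian or quaternion of order $8$ then $H_B=N_G(D)$, and Theorem~\ref{thm:main} applies. In all other cases $w\geq p$ and $\tA_{pw}$ does not normalise $D$, so that $N_G(D)<L$. By (2) it remains to consider a spin block $B$ with $p$ odd. Let $b$ be its Brauer correspondent in $N_G(D)$. By Lemma~\ref{lem:broue} it is enough to show that $l(B)>l(b)$.

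G. O. Michler and Olsson~\cite{micols} proved Alperin's weight conjecture for these blocks: $l(B)$ is the number of conjugacy classes of $B$-weights. The weights with subgroup $D$ account for $l(b)$ of these classes. We exhibit one more.

Let $Q_1\cong C_p\times C_p$ act regularly on $\{1,\dots,p^2\}$, and let $Q_2$ be a Sylow $p$-subgroup of the symmetric group on $\{p^2+1,\dots,pw\}$. We identify $Q:=Q_1\times Q_2$ with its lift to $G$, and we may assume $Q<D$. Then
\begin{align*}
N_{S_n}(Q)/Q\cong GL_2(p)\times T\times S_m
\end{align*}
for some $p'$-group $T$. The group $SL_2(p)$ has no subgroup of index two and has trivial Schur multiplier, so the double cover splits uniquely over it. Therefore $N_G(Q)/Q$ has a normal subgroup $SL_2(p)\times\tA_m$ of index prime to $p$.

Take the product of the Steinberg character of $SL_2(p)$ and an irreducible spin character of $\tA_m$ labelled by $\gamma$. This has defect zero, and hence so does any irreducible character $\varphi$ of $N_G(Q)/Q$ lying over it. Now $C_G(Q)$ and $C_G(D)$ have the same $p$-regular elements, namely those of $G\cap\tS_m$. Since $e_B$ is supported on $p$-regular elements, $\Br_Q(e_B)=\Br_D(e_B)$. By (\ref{eq:brauer}), the block of $N_G(Q)$ containing $\varphi$ induces to $B$. So $(Q,\varphi)$ is a $B$-weight with $Q<D$, and $l(B)>l(b)$.
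\end{proof}

\end{document}
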